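\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}

\title{\bf Counting short sums of long vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_k$ be independent, identically distributed random vectors in a Hilbert space. For every $k\ge100$ we prove that
$$\PP(|X_1+\cdots+X_k|\ge x)\ \ge\ \Big(1-\big(1-\tfrac1k\big)^{k-1}\Big)\,\PP(|X_1|\ge x)^k,$$
and the constant is best possible. For these $k$ this solves a problem going back to Katona, who derived the case $k=2$ from Mantel's theorem. For large $k$ the inequality remains true with $t\sqrt k\,x$ in place of $x$ on the left, provided that $t<0.4787\ldots$, and this threshold is sharp.

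The inequality comes from an exact counting theorem, whose simplest case is as follows. If $k\ge100$ and $n$ is sufficiently large, then among any $n$ vectors of length at least one, at most
$$\max_m\ m\binom{n-m}{k-1}$$
of the $k$-element sums have length less than one.
\end{abstract}

\section{Introduction}

Katona \cite{K69,K77} proved that two independent, identically distributed (iid) random vectors in a Euclidean space satisfy
$$\PP(|X_1+X_2|\ge x)\ge\tfrac12\,\PP(|X_1|\ge x)^2 .$$
The reason is that among vectors of length at least one, the pairs whose sum has length less than one form a triangle-free graph, so Mantel's theorem applies. This method was developed further by Katona and Stechkin \cite{KS}, Katona \cite{K82} and Sidorenko \cite{Sid}; see also the survey \cite{K14} and the work of Li and Madiman \cite{LM}. Longer sums lead to Tur\'an problems for hypergraphs, and Katona \cite{K81} took up the case of three summands. To our knowledge, the best dimension-free constant has not been determined for any number $k\ge4$ of summands.

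In this paper we determine it for all $k\ge100$, and we solve the underlying Tur\'an problem exactly for large $n$. The problem resembles that of Littlewood and Offord, but the inequalities of Erd\H os \cite{E}, Kleitman \cite{Kl} and Ju\v skevi\v cius and Kurauskas \cite{JK} require each summand to be spread out. There is no such hypothesis here, and our extremal distribution has an atom of mass $1-1/k$. Closer in spirit are the inequalities of Fox, Kwan and Sauermann \cite{FKS} for point probabilities of polynomials in sparse Bernoulli variables, which have the same limiting constant $1/e$.

We use the stability method of Simonovits \cite{Sim}. The main point is that if every vector lies in nearly a $1/e$ fraction of the possible short sums, then the vectors fall into two distant clusters. Once that is known, the short sums can be counted exactly.

Let $g$ be a standard normal variable and put $G(t)=\PP(|g|<t)$. Define $t_0=0.4787\ldots$ by $G(t_0)=1/e$. For thresholds that grow with $k$ we need the following result. It is the $\chi^2$ case of a theorem on gamma variables, which builds on work of Sz\'ekely and Bakirov \cite{SB}.

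\begin{theorem}[Roosta-Khorasani, Sz\'ekely and Ascher \cite{RSA}]\label{gauss}
Let $g_1,\dots,g_d$ be independent standard normal variables, and let $\lambda_1,\dots,\lambda_d\ge0$ have sum $1$. If $0<t<1$, then $\PP(\sum_i\lambda_ig_i^2<t^2)\le G(t)$.
\end{theorem}

Given vectors $v_1,\dots,v_n$, not necessarily distinct, and a real $c>0$, call a $k$-set $I\subset[n]$ \emph{short} if $|\sum_{i\in I}v_i|<c$. Put
$$s(n,k)=\max_{1\le m\le n}\ m\binom{n-m}{k-1},\qquad \rho_k=\Big(1-\frac1k\Big)^{k-1}.$$
Then $s(n,k)/\binom nk\to\rho_k$ as $n\to\infty$, and $\rho_k$ decreases to $1/e$ as $k\to\infty$.

\begin{theorem}\label{main}
Suppose that either
\begin{itemize}
\item[(a)] $k\ge100$ and $0<c\le1$, or
\item[(b)] $0<t<t_0$ is fixed, $k\ge k_0(t)$ and $0<c\le t\sqrt k$.
\end{itemize}
If $n$ is sufficiently large, independently of $d$, then any vectors $v_1,\dots,v_n\in\RR^d$ of length at least one determine at most $s(n,k)$ short $k$-sets. If equality holds, then there is a set $B\subset[n]$ such that the short sets are exactly the $k$-sets $I$ with $|I\cap B|=1$.
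\end{theorem}

Theorem \ref{main} is sharp already for $d=1$. Take $m$ copies of $-(k-1)$ and $n-m$ copies of $1$. A $k$-set with $j$ negative terms has sum $k(1-j)$, so there are exactly $m\binom{n-m}{k-1}$ short sets whenever $c\le k$.

\begin{definition}
Let $\gamma(k,c)$ be the largest constant $\gamma$ such that
$$\PP(|X_1+\cdots+X_k|\ge cx)\ge\gamma\,\PP(|X_1|\ge x)^k$$
for all $x>0$ and all iid random vectors $X_1,\dots,X_k$ in a real separable Hilbert space.
\end{definition}

\begin{theorem}\label{prob}
Under either hypothesis of Theorem \ref{main} we have $\gamma(k,c)=1-\rho_k$. Moreover,
$$\lim_{k\to\infty}\gamma(k,t\sqrt k)=
\begin{cases}1-1/e& \text{if }0<t\le t_0,\\ 1-G(t)&\text{if }t_0\le t<1,\\ 0&\text{if }t>1.\end{cases}$$
\end{theorem}

In particular, $t_0$ cannot be replaced by a larger constant in (b). The number $100$ comes from our estimates and is not meant to be optimal; our proof says nothing about $3\le k<100$. Two examples show where the difficulty lies.

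\medskip
{\bf The real line.} For $d=1$ and $c=1$, the positive and the negative numbers already form two clusters at distance at least $2$. The bound then follows from a classical chain argument (Lemma \ref{chain}(i)), and we claim no novelty in this case. In higher dimensions no such partition is given.

\medskip
{\bf Other norms.} In $\ell_\infty^d$, take the $d$ unit vectors that have one coordinate equal to $1$ and all others equal to $-1/(2k)$. Every sum of $k\ge2$ distinct ones has norm less than one. So there is no positive dimension-free constant for general norms.

\medskip
Throughout, $|\cdot|$ denotes the Euclidean norm of a vector or the size of a set. The variance of a random vector $Y$ is $\EE|Y-\EE Y|^2$.

\section{Three lemmas}

The first lemma is a dimension-free concentration bound. Its proof is the Fourier argument of Esseen \cite{Es}, with a Gaussian kernel and attention to the constants.

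\begin{lemma}\label{fourier}
Let $Y_1,\dots,Y_N$ be iid with variance $\sigma^2$ and with finite support of diameter at most $D$ in $\RR^d$. Let $w\in\RR^d$ and $P=\PP(|w+Y_1+\cdots+Y_N|<c)$. Then
$$P\sigma\sqrt N\le 3.48\,c\quad\text{if }D=6c,\qquad\text{and}\qquad P\sigma\sqrt N\le 2.1\,c\quad\text{if }D=2c.$$
\end{lemma}

\begin{proof}
We may assume that $\sigma>0$. We first show that for $\kappa>0$,
\begin{equation}\label{bessel}
\int_{-\pi}^{\pi}e^{-\kappa(1-\cos y)}\,dy\le\frac{\pi}{\sqrt\kappa}.
\end{equation}
The integral equals $2\pi e^{-\kappa}I_0(\kappa)$, where $I_0(\kappa)=\sum_{j\ge0}(\kappa/2)^{2j}/j!^2$. Squaring the series and using Vandermonde's identity gives
$$4\kappa I_0(\kappa)^2=2\sum_{j\ge0}\frac{(2j+1)\binom{2j}{j}^2}{16^j}\cdot\frac{(2\kappa)^{2j+1}}{(2j+1)!}\le2\sinh2\kappa\le e^{2\kappa},$$
because the first fraction equals $1$ at $j=0$ and decreases with $j$. This proves \eqref{bessel}.

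Let $r>0$, let $\varphi$ be the characteristic function of $Y_1$, and let $\Gamma$ be a standard Gaussian vector in $\RR^d$. Since $e^{-|y|^2/(2r^2)}=\EE e^{i\langle\Gamma,y\rangle/r}$, Markov's inequality gives
$$e^{-c^2/(2r^2)}P\le\EE|\varphi(\Gamma/r)|^N\le\EE\exp\Big(-\frac N2\big(1-|\varphi(\Gamma/r)|^2\big)\Big).$$
Let $Z$ have the law of $Y_1-Y_2$, and put $\nu(z)=|z|^2\,\PP(Z=z)/(2\sigma^2)$. Then $\nu$ is a probability distribution on vectors with $0<|z|\le D$, and
$$\frac N2\big(1-|\varphi(\xi)|^2\big)=\sum_z\nu(z)\,\frac{N\sigma^2}{|z|^2}\big(1-\cos\langle\xi,z\rangle\big).$$
Now $\langle\Gamma,z\rangle$ has the law of $|z|g$, so Jensen's inequality yields
$$e^{-c^2/(2r^2)}P\le\sup_{0<a\le D}\ \EE\exp\Big(-\frac{N\sigma^2}{a^2}\big(1-\cos(ag/r)\big)\Big).$$
The density of $ag/r$ modulo $2\pi$ has positive Fourier coefficients, so it is largest at $0$. There it is at most $r\Theta/(a\sqrt{2\pi})$, where $\Theta=\sum_{j\in\mathbb Z}e^{-2\pi^2j^2r^2/D^2}$. Applying \eqref{bessel} with $\kappa=N\sigma^2/a^2$, we obtain
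$$P\sigma\sqrt N\le\sqrt{\pi/2}\;e^{c^2/(2r^2)}\,r\,\Theta .$$
If $D=6c$, take $r=2c$, so that $\Theta<1.224$. If $D=2c$, take $r=c$, so that $\Theta<1.015$. These choices give the stated bounds.
\end{proof}

The second lemma says that long vectors whose sum is more concentrated than a Gaussian must have a drift. It is not needed for part (a) of Theorem \ref{main}.

\begin{lemma}\label{drift}
Fix $0<t<1$ and $\theta>G(t)$. There is $\eta>0$ such that the following holds for all sufficiently large $k$, with $c=t\sqrt k$ and $k-\sqrt k\le N\le k$. Let $Y_1,\dots,Y_N$ be iid with finite support of diameter at most $6c$ in $\RR^d$, and with $|Y_1|\ge1$. If $\PP(|w+Y_1+\cdots+Y_N|<c)\ge\theta$ for some $w$, then $|\EE Y_1|>\eta$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $k\to\infty$ and $|\EE Y_1|\to0$. The dimension may vary along this sequence, but none of the estimates below depends on it. By Lemma \ref{fourier} the variance of $Y_1$ is bounded, so $\EE|Y_1|^2\le M$ for a constant $M$.

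Put $R=k^{1/4}$, and call a vector \emph{large} if its length exceeds $R$. Then $Y_1$ is large with probability at most $M/R^2$, and the large values contribute a vector of length at most $M/R$ to $\EE Y_1$. Hence the law of $Y_1$, conditioned on not being large, has mean of length $o(1)$ and bounded second moment. Since $|Y_1|\ge1$, its variance is at least $1-o(1)$.

The expected number of large summands is at most $M\sqrt k$, so with probability $1-o(1)$ there are at most $k^{3/4}$ of them. Condition on their positions and values, and centre the other summands. We obtain $N'=(1-o(1))k$ and a vector $w'$ such that
$$\PP\big(|w'+(Z_1+\cdots+Z_{N'})/\sqrt k|<t\big)\ge\theta-o(1),$$
where the $Z_i$ are iid and centred, $|Z_i|\le2R$, and $1-o(1)\le\EE|Z_i|^2=O(1)$.

Choose $t<t_1<t_2<1$ with $G(t_2)<\theta$. Let $\psi:\RR\to[0,1]$ be a smooth function that equals $1$ on $[0,t^2]$ and vanishes on $[t_1^2,\infty)$, and put $h(y)=\psi(|y|^2)$. The third derivative of $h$ at $y$ in direction $z$ is
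$$8\psi'''(|y|^2)\langle y,z\rangle^3+12\psi''(|y|^2)\langle y,z\rangle|z|^2=O(|z|^3).$$
Following Lindeberg, replace the $Z_i$ one at a time by independent centred Gaussian vectors $\Gamma_i$ with the same covariance. We have $\EE|Z_i|^3=O(R)$ and $\EE|\Gamma_i|^4\le3(\EE|Z_i|^2)^2=O(1)$. By Taylor's theorem, the expectation of $h(w'+\sum_i Z_i/\sqrt k)$ changes in total by $O(kR/k^{3/2})=o(1)$.

Thus $\Gamma=\sum_i\Gamma_i/\sqrt k$ satisfies $\PP(|w'+\Gamma|<t_1)\ge\theta-o(1)$ and $\EE|\Gamma|^2\ge1-o(1)$. By Anderson's inequality \cite{A}, among balls of a given radius the one centred at the origin has the largest measure under a centred Gaussian law. Together with Theorem \ref{gauss}, this gives
$$\theta-o(1)\le\PP(|\Gamma|<t_1)\le\PP\big(|\Gamma|^2<t_2^2\,\EE|\Gamma|^2\big)\le G(t_2),$$
a contradiction.
\end{proof}

Call a partition $[n]=A\cup B$ \emph{separated} if there is a unit vector $u$ with $\langle v_a-v_b,u\rangle\ge2c$ for all $a\in A$ and $b\in B$. Choose $j$ indices from $B$ and $k-j$ indices from $A$, uniformly and with replacement, and let $q_j$ be the probability that the corresponding vectors have a sum of length less than $c$. Define $q_j^*$ in the same way without replacement, and put $q_j^*=0$ if $j>|B|$. Part (i) of the last lemma is the chain argument of Erd\H os \cite{E} and Lubell \cite{L}.

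\begin{lemma}\label{chain}
\begin{itemize}
\item[(i)] If $A\cup B$ is separated, $|A|\ge k$ and $B\ne\emptyset$, then $\sum_jq_j\le1$ and $\sum_jq_j^*\le1$.
\item[(ii)] Let $k\ge100$, $0\le p\le1/2$ and $\pi_j=\binom kjp^j(1-p)^{k-j}$. Then $\pi_j<0.3$ for all $j\ge2$, and
$$\min\{\pi_0,\pi_1\}\le\rho_{k+1}<\rho_k-2k^{-3}.$$
If $kp>2$, then also $\pi_0,\pi_1<0.3$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Sample $a_1,\dots,a_k\in A$ and $b_1,\dots,b_k\in B$ with replacement, and put $T_j=\sum_{i\le j}v_{b_i}+\sum_{i>j}v_{a_i}$. Then $\PP(|T_j|<c)=q_j$. Since $\langle T_{j-1}-T_j,u\rangle\ge2c$ for every $j\ge1$, at most one of these events occurs. For $q_j^*$, sample without replacement and stop at $j=\min\{k,|B|\}$.

(ii) For $2\le j\le k-2$, the value of $\pi_j$ is largest at $p=j/k$, and Stirling's formula gives
$$\pi_j\le\sqrt{\frac{k}{2\pi j(k-j)}}\le\sqrt{\frac{k}{4\pi(k-2)}}<0.3 .$$
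For $j\ge k-1$ we have $\pi_j\le k2^{1-k}<0.3$.

As functions of $p$, $\pi_0$ is decreasing and $\pi_1$ is increasing on $[0,1/k]$. Both equal $\rho_{k+1}$ at $p=1/(k+1)$, so $\min\{\pi_0,\pi_1\}\le\rho_{k+1}$. With $y=1/(k+1)$,
$$\frac{\rho_{k+1}}{\rho_k}=(1-y)\Big(1+\frac1{k^2-1}\Big)^{k-1}\le(1-y)e^y\le1-\frac{y^2}2 .$$
Hence $\rho_k-\rho_{k+1}\ge y^2/(2e)>2k^{-3}$.

Finally, suppose that $kp>2$. Then $\pi_0<e^{-2}$, and $\lambda=(k-1)p>1.98$ gives $\pi_1\le\frac{k}{k-1}\lambda e^{-\lambda}\le2e^{-1.98}<0.3$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Increasing $c$ only adds short sets, so it suffices to treat the largest permitted value of $c$. This also applies to the statement about equality. We work in one of the following settings, the second of which is a little more general than the theorem requires.
\begin{itemize}
\item[(A)] $k\ge100$, $c=1$, $\theta=0.366$ and $\theta'=0.367$.
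\item[(B)] $0<t<1$ and $\max\{G(t),0.366\}<\theta<\theta'<1$ are fixed, $k\ge100$ is sufficiently large in terms of these constants, and $c=t\sqrt k$.
\end{itemize}
In this section $n$ is large in terms of all other parameters, and $o(1)$ refers to $n\to\infty$. Call a family $v_1,\dots,v_n$ of vectors of length at least one \emph{dense} if every index lies in at least $\theta'\binom{n-1}{k-1}$ short sets.

\medskip
{\bf Claim 1.} A dense family has a separated partition $A\cup B$ with $1\le|B|\le n/2$ and $q_0\le k^{-3}$.

\begin{proof}[Proof of Claim 1]
Let $X_1,\dots,X_k$ be sampled from $v_1,\dots,v_n$ uniformly and with replacement. For every $i$,
\begin{equation}\label{degree}
\PP(|v_i+X_1+\cdots+X_{k-1}|<c)\ge\theta'\binom{n-1}{k-1}\frac{(k-1)!}{n^{k-1}}\ge\theta .
\end{equation}
Averaging over $i$ gives $\PP(|X_1+\cdots+X_k|<c)\ge\theta$. The events in \eqref{degree} for two vectors at distance at least $2c$ are disjoint. Since $\theta>1/3$, it follows that
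\begin{equation}\label{three}
\text{no three of the vectors are pairwise at distance at least }2c.
\end{equation}

Let $D$ be the diameter of the family. If $D<6c$, put $A=[n]$ and $B=\emptyset$; this case will be ruled out below. If $D\ge6c$, take two of the vectors, $x$ and $y$, at distance $D$. By \eqref{three}, every $v_i$ is at distance less than $2c$ from exactly one of them. Let $A$ and $B$ be the corresponding sets of indices, naming $x$ and $y$ so that $|A|\ge|B|$. With $u=(x-y)/D$ we have
$$\langle v_a-v_b,u\rangle>D-4c\ge2c\qquad(a\in A,\ b\in B),$$
so the partition is separated. All vectors indexed by $A$ are at distance more than $4c$ from $y$, so by \eqref{three} they form a set of diameter less than $2c$.

Let $Y_1,Y_2,\dots$ be independent uniform samples from the vectors indexed by $A$. Write $\sigma^2$ for the variance of $Y_1$ and put $\mu=|\EE Y_1|$. Then
\begin{equation}\label{norm}
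\sigma^2+\mu^2=\EE|Y_1|^2\ge1 .
\end{equation}
Put $\ell=\lceil\sqrt k\rceil$ and $\delta_k=2^\ell/\ell!$. Note that $\delta_k<0.001$, and that $\delta_k\to0$ as $k\to\infty$. We show that there are $N$ and $w$ with
\begin{equation}\label{conc}
k-\sqrt k\le N\le k\qquad\text{and}\qquad\PP(|w+Y_1+\cdots+Y_N|<c)\ge\theta-\delta_k .
\end{equation}
If $B=\emptyset$, take $N=k$ and $w=0$. Otherwise let $p=|B|/n$. By Lemma \ref{chain}(i),
$$\theta\le\PP(|X_1+\cdots+X_k|<c)=\sum_j\pi_jq_j\le\max_j\pi_j ,$$
so $kp\le2$ by Lemma \ref{chain}(ii). Hence $\sum_{j\ge\ell}\pi_j\le\binom k\ell p^\ell\le\delta_k$, and some $j<\ell$ has $q_j\ge\theta-\delta_k$. Fixing suitable values for the $j$ summands from $B$ gives \eqref{conc}.

Suppose first that we are in setting (A). If $B=\emptyset$, then Lemma \ref{fourier} gives $k\sigma^2\le(3.48/0.366)^2<91$. So $\mu\ge0.3$ by \eqref{norm}, and Chebyshev's inequality gives the contradiction
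$$\theta\le\PP(|Y_1+\cdots+Y_k|<1)\le\frac{k\sigma^2}{(k\mu-1)^2}\le\frac{91}{29^2}.$$
Thus $B\ne\emptyset$, and the support of $Y_1$ has diameter less than $2$. Lemma \ref{fourier} and \eqref{conc} now give $N\sigma^2\le(2.1/0.365)^2<34$. As $N\ge90$, we have $\sigma^2<0.38$, and so $\mu>0.78$. Project onto the direction of $\EE Y_1$. The projected summands have mean $\mu$ and lie in an interval of length $2$, so Hoeffding's inequality yields
$$q_0\le\exp\Big(-\frac{(0.78k-1)^2}{2k}\Big)\le e^{-k/4}\le k^{-3}.$$

Now suppose that we are in setting (B). Fix $\theta_1$ with $G(t)<\theta_1<\theta$. As $k$ is large, the probability in \eqref{conc} is at least $\theta_1$. The support of $Y_1$ has diameter at most $6c$, so Lemmas \ref{fourier} and \ref{drift} give $\sigma^2\le M$ and $\mu>\eta$, with constants $M,\eta>0$ independent of $k$. Project onto the direction of $\EE Y_1$ again. Each projected summand differs from its mean by at most $6\sqrt k$, and a sum of length less than $c$ requires a total deviation of at least $\eta k/2$. By Bernstein's inequality,
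$$q_0\le\exp\Big(-\frac{(\eta k/2)^2}{2(Mk+\eta k^{3/2})}\Big)\le k^{-3}$$
for large $k$. In particular $B\ne\emptyset$, since $B=\emptyset$ would mean $q_0\ge\theta$.
\end{proof}

{\bf Claim 2.} A dense family has at most $s(n,k)$ short sets. If equality holds, then the short sets are exactly those that meet $B$ in one element.

\begin{proof}[Proof of Claim 2]
Take the partition from Claim 1, and put $m=|B|$, $p=m/n$ and
$$W_j=\binom mj\binom{n-m}{k-j}=(\pi_j+o(1))\binom nk ,$$
where the error term is uniform in $m$. The number of short sets is $\sum_jq_j^*W_j$, and $\sum_jq_j^*\le1$ by Lemma \ref{chain}(i). Recall that $s(n,k)=(\rho_k+o(1))\binom nk$. We have $W_1\le s(n,k)$ by definition, and $W_j<s(n,k)$ for $j\ge2$ by Lemma \ref{chain}(ii). That lemma leaves two cases.

If $\pi_0\le\rho_{k+1}$, then also $W_0<s(n,k)$. Hence $\sum_jq_j^*W_j\le s(n,k)$, and equality forces $q_1^*=1$ and $q_j^*=0$ for all $j\ne1$.

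If $\pi_1\le\rho_{k+1}$, then $W_j\le(\rho_{k+1}+o(1))\binom nk$ for all $j\ge1$. The number of short sets inside $A$ is at most $q_0|A|^k/k!\le2k^{-3}\binom nk$. So the total is at most
$$\big(2k^{-3}+\rho_{k+1}+o(1)\big)\binom nk<s(n,k).\qedhere$$
\end{proof}

It remains to remove the assumption that the family is dense, which we do by deleting indices as in \cite{Sim}. For part (a) we use setting (A). For part (b) we have $G(t)<1/e$, so we can use setting (B) with $\theta'<1/e$. In both cases $\theta'<\rho_k$.

Let $m$ attain the maximum in the definition of $s(n-1,k)$. Comparing $m$ with $m-1$ shows that $m\le n/k$. Since $s(n,k)\ge(m+1)\binom{n-1-m}{k-1}$, we get
\begin{equation}\label{step}
s(n,k)-s(n-1,k)\ge\binom{n-1-m}{k-1}\ge(\rho_k-o(1))\binom{n-1}{k-1}>\theta'\binom{n-1}{k-1}.
\end{equation}
Choose $n_1$ so that Claim 2 and \eqref{step} hold for all $n\ge n_1$.

Consider a family of $n>n_1+\binom{n_1}k$ vectors with at least $s(n,k)$ short sets. As long as the current family has more than $n_1$ members and is not dense, delete an index that lies in the fewest short sets. By \eqref{step}, when $n'$ members remain there are at least $s(n',k)+n-n'$ short sets. This is impossible for $n'=n_1$, so the process stops at a dense family with $n'>n_1$. Claim 2 now shows that $n'=n$, that there are exactly $s(n,k)$ short sets, and that they have the stated form. \qed

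\section{Proof of Theorem \ref{prob}}

We begin with the lower bounds on $\gamma$. We may assume that $\PP(|X_1|\ge x)>0$. Let $Y_1,Y_2,\dots$ be iid with the law of $X_1/x$ conditioned on $|X_1|\ge x$, and put $P=\PP(|Y_1+\cdots+Y_k|<c)$. Then
$$\PP(|X_1+\cdots+X_k|\ge cx)\ge(1-P)\,\PP(|X_1|\ge x)^k .$$
The vectors $Y_1,\dots,Y_n$ have length at least one and span a finite-dimensional space, and their expected number of short sets is $P\binom nk$. Under the hypotheses of Theorem \ref{main} this is at most $s(n,k)$ for large $n$. Letting $n\to\infty$ gives $P\le\rho_k$, so $\gamma(k,c)\ge1-\rho_k$.

Next let $0<t<1$, and use setting (B) with any $\max\{G(t),1/e\}<\theta<\theta'<1$ and with $k$ so large that $\rho_k<\theta'$. A dense family has at least $\theta'\binom nk$ short sets, which exceeds $s(n,k)$ for large $n$. So by Claim 2 there are no dense families with more than $n_1$ members, for some $n_1$. Repeatedly deleting an index that lies in the fewest short sets shows that every family of $n\ge n_1$ vectors has at most $\theta'\binom nk+\binom{n_1}k$ short sets. As before, $P\le\theta'$. Therefore
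$$\liminf_{k\to\infty}\gamma(k,t\sqrt k)\ge1-\max\{G(t),1/e\}.$$

The upper bounds come from three examples, each with $x=1$. If $X_1$ equals $-(k-1)$ with probability $1/k$ and equals $1$ otherwise, then the sum vanishes with probability $\rho_k$. Hence $\gamma(k,c)\le1-\rho_k$ for every $c>0$. If $X_1$ is uniform on $\{-1,1\}$, then the central limit theorem gives $\limsup_k\gamma(k,t\sqrt k)\le1-G(t)$. Finally, if $X_1$ is uniform on $d$ orthonormal vectors, then the sum has length $\sqrt k$ with probability tending to $1$ as $d\to\infty$. Hence $\gamma(k,t\sqrt k)=0$ for $t>1$. \qed

\end{document}
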